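\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bp}{\bar{\pi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\is}{is}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The Radical Filtration of the $0$-Hecke Algebra of a Finite Coxeter Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Denton, Hivert, Schilling and Thi\'ery asked for a statistic describing the radical layers of a $0$-Hecke algebra. We show that in rank $n$ the Coxeter length does this up to an error $O(n^{3/2})$, uniformly over all layers, all finite Coxeter groups and all fields. The exponent $3/2$ is best possible.
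\end{abstract}

\section{Introduction}
\label{sec:in}

The $0$-Hecke algebra $A=\K H_0(W)$ of a finite Coxeter group $W$ is generated by idempotents satisfying the braid relations of $W$. It has dimension $|W|$. Its simple modules are one-dimensional, and for $W$ of rank $n$ there are only $2^n$ of them, so in large rank almost all of $A$ lies in the radical $\N$.

Norton \cite{norton} found the simple and the projective modules, and Denton \cite{denton} gave explicit primitive orthogonal idempotents for the symmetric group. The composition factors of the projective modules are counted by descent sets. Much less is known about how these factors are distributed among the layers $\N^k/\N^{k+1}$. The layer $\N/\N^2$ is the quiver, found by Duchamp, Hivert and Thibon \cite{dht} in type $A$ and by Fayers \cite{fayers} in general. As part of their study of $\mathcal{J}$-trivial monoids, Denton, Hivert, Schilling and Thi\'ery \cite[\S3.7]{dhst} tabulated the remaining layers in small rank, and asked for an indexing of the whole filtration by elements of the monoid. We know of no description of these layers, exact or asymptotic, in large rank.

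Here we prove that the radical filtration follows the length function $\ell$. There is an absolute constant $C$ such that, for every $W$ of rank $n$, every field and every $k$,
\[
\#\{w\in W\mid \ell(w)\geq k+Cn^{3/2}\}\ \leq\ \dim\N^k\ \leq\ \#\{w\in W\mid \ell(w)\geq k\}.
\]
The right inequality is elementary, and the left one is the main result. In the classical types the length ranges over an interval of order $n^2$, so this locates every layer to a relative accuracy of $n^{-1/2}$.

The order of the error cannot be improved. A composition factor of the regular representation of $S_n$ lies, on average, in layer
\[
\frac{n(n-1)}{4}-c_n\,n^{3/2},\qquad\text{where } 0.48<c_n<1.6 \text{ for large } n.
\]
The lower bound on $c_n$ is a moment of the limit shape of the Plancherel measure. The main inequality also determines the Gaussian tails and the large deviations of the layers. We do not find an exact combinatorial statistic, so the question of \cite{dhst} is answered to leading order and not in closed form.

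The construction splits a permutation into decreasing subsequences, and attaches to the splitting a product of generators $\pi_i$ and $1-\pi_i$. Each time one entry crosses a subsequence of $p$ entries, the product sinks $p-1$ steps into the radical. A typical permutation needs about $2\sqrt n$ subsequences, so each of its $n$ entries loses $O(\sqrt n)$ steps. A counting argument then absorbs the atypical permutations.

Section~\ref{sec:bg} fixes notation, and Section~\ref{sec:prod} constructs the products. Section~\ref{sec:peel} proves the Peeling Lemma, which bounds their depth. Section~\ref{sec:count} counts them and proves the main result, Theorem~\ref{thm:main}. Section~\ref{sec:err} shows that the error term is sharp and draws consequences. Section~\ref{sec:quest} lists open questions.

\begin{remark}[Sources.]
Products mixing $\pi_i$ and $1-\pi_i$ are used in \cite{norton,denton}, and in the Yang--Baxter bases of \cite{hnt}. The levels of Section~\ref{sec:count} are the piles of patience sorting \cite{ad}, and recording piles both by position and by value goes back to \cite{bl}. The estimates in Lemma~\ref{lem:moment} resemble those for Mallows permutations in \cite{bp}. The determinant argument of Section~\ref{sec:err} is modelled on Jantzen's sum formula.
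\end{remark}

\section{Background and Notation}
\label{sec:bg}

Let $(W,S)$ be a finite Coxeter system, with simple roots $\alpha_s$ in a Euclidean space $V$, and let $\K$ be any field. Standard facts about Coxeter groups can be found in \cite{bb,humphreys}. An \emph{inversion} of $w$ is a positive root $\alpha$ with $w\alpha<0$, and $\ell(w)$ is the number of inversions. We write $x^+=\max(x,0)$ for real $x$. All implied constants are absolute.

\begin{definition}
The {\bf $0$-Hecke algebra} $A=\K H_0(W)$ is generated by elements $\pi_s$, $s\in S$, subject to $\pi_s^2=\pi_s$ and the braid relations of $W$.
\end{definition}

Products along reduced words give a basis $\{\pi_w\}$ of $A$. The elements $\bp_s=1-\pi_s$ satisfy the same relations, and give elements $\bp_w$. For $J\subset S$, let $w_J$ be the longest element of the parabolic subgroup $W_J$, and put $w_J^+=\pi_{w_J}$. Then $w_J^+$ is idempotent, and $w_J^+\bp_s=0$ for $s\in J$. The anti-automorphism $\pi_w\mapsto\pi_{w^{-1}}$ is written $a\mapsto a^*$.

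\begin{remark}[The Radical.]
Let $\N$ be the radical of $A$, with $\N^k=A$ for $k\leq0$. The \emph{depth} of a nonzero $a\in A$ is the largest $k$ with $a\in\N^k$. A basis of $A$ is \emph{adapted} if it contains a basis of every $\N^k$. Let $A_{\geq k}$ be the span of the $\pi_w$ with $\ell(w)\geq k$.
\end{remark}

\begin{lemma}
\label{lem:rad}
The radical $\N$ is the ideal generated by commutators, and $\N^k\subset A_{\geq k}$.
\end{lemma}

\begin{proof}
The product $\pi_s\pi_w$ is $\pi_w$ if $sw<w$, and $\pi_{sw}$ otherwise. So the generators act diagonally on $A_{\geq k}/A_{\geq k+1}$, and the commutator ideal maps $A_{\geq k}$ into $A_{\geq k+1}$. This ideal is therefore nilpotent. The quotient by it is generated by commuting idempotents, so is a product of copies of $\K$.
\end{proof}

In particular $\bp_t\,a\,\pi_t\in\N$ for all $a\in A$ and $t\in S$, and the radical of a parabolic subalgebra is contained in $\N$.

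\begin{remark}[Orbits.]
For $f\in V$, let $\ell(f)$ be the number of positive roots $\alpha$ with $\ip{\alpha}{f}<0$. The orbit of $f$ contains a unique dominant vector $\lambda$, whose stabilizer is a parabolic subgroup $W_J$. The elements sending $f$ to $\lambda$ form a coset $W_Ju$. Its shortest element $u=u_f$ has length $\ell(f)$. We call $s$ a \emph{descent} of $f$ if $\ip{\alpha_s}{f}<0$. In that case $u_f=u_{sf}\,s$, and the lengths add.
\end{remark}

\begin{remark}[Classical Types.]
Take $V=\mathbb{R}^n$, and put $e_{-i}=-e_i$ and $f_{-i}=-f_i$. The group $B_n$ consists of the permutations $w$ of $\{\pm1,\ldots,\pm n\}$ with $w(-i)=-w(i)$. It acts by $we_i=e_{w(i)}$, so that $(wf)_{w(i)}=f_i$. Its subgroups $S_n$ and $D_n$ are the usual ones.

The positive roots of $D_n$ are the $e_j-e_i$ with $0<|i|<j$. Those of $S_n$ have $i>0$, and $B_n$ has the additional roots $e_j$. The simple roots are $\alpha_i=e_{i+1}-e_i$, together with $\alpha_0=e_1$ in type $B$ and $\alpha_0=e_1+e_2$ in type $D$. The length function of $B_n$ restricts to that of $S_n$.
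\end{remark}

\section{Layered Products}
\label{sec:prod}

\begin{definition}
For $f\in V$, with $J$ and $u_f$ as above, put $m(f)=w_J^+\,\bp_{u_f}$. Say that $f$ is \emph{compatible} with $w\in W$ if $\ip{\alpha}{f}>0$ for every positive root $\alpha$ that is not an inversion of $w$. The \emph{layered product} of such a pair is
\[
\xi(w,f)=m(wf)^*\,m(f).
\]
\end{definition}

\begin{lemma}
\label{lem:factor}
If $f$ is compatible with $w$, then
\[
\ell(w)=\ell(wf)+\ell(w_J)+\ell(f),
\]
and $\xi(w,f)$ is $\pm\pi_w$ plus a combination of elements $\pi_y$ with $\ell(y)<\ell(w)$.
\end{lemma}

\begin{proof}
Put $g=wf$, and sort the inversions $\alpha$ of $w$ by the sign of $\ip{\alpha}{f}$. Every positive root with $\ip{\alpha}{f}\leq0$ is an inversion. So there are $\ell(f)$ inversions of negative sign, and $\ell(w_J)$ of sign zero. The map $\alpha\mapsto-w\alpha$ sends those of positive sign to positive roots $\alpha'$ with $\ip{\alpha'}{g}<0$. It is onto, since $w^{-1}\alpha'>0$ would contradict compatibility. This proves the length formula.

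The element $u_g\,w\,u_f^{-1}$ fixes $\lambda$, so it lies in $W_J$. Its length is at least $\ell(w)-\ell(g)-\ell(f)=\ell(w_J)$, so it equals $w_J$. Thus $w=u_g^{-1}w_Ju_f$ with the lengths adding. Now expand $\xi(w,f)=\bp_{u_g^{-1}}\,w_J^+\,\bp_{u_f}$ in the generators $\pi_s$.
\end{proof}

In the classical types, compatible vectors have a simple description.

\begin{definition}
\label{def:delta}
A \emph{layering} of $w\in B_n$ is a vector $f\in\mathbb{R}^n$ with nonzero entries such that, for all $i,j\in\{\pm1,\ldots,\pm n\}$,
\[
i<j \text{ and } w(i)<w(j)\quad\Longrightarrow\quad f_i<f_j.
\]
For any $f$ with nonzero entries, let $N_j^f(a)$ be the number of $i$ with $0<|i|<j$ and $f_i=a$. Put
\[
d(f)=\sum_{j=1}^n\ \sum_{a>f_j}\bigl(N^f_j(a)-1\bigr)^+ .
\]
Finally, let $\delta(w)$ be the largest value of $d(f)+d(wf)$ over all layerings $f$ of $w$, and let $\kappa(w)=\ell(w)-\delta(w)$.
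\end{definition}

Here are three examples in symmetric groups.
\[
\begin{array}{|c|c|c|c|c|}
w & f & wf & \xi(w,f) & d(f)+d(wf)\\ \hline
321 & 221 & 122 & \pi_2\bp_1\bp_2 & 1\\
4321 & 2211 & 1122 & \pi_1\pi_3\bp_2\bp_1\bp_3\bp_2 & 2\\
321654 & 221344 & 122443 & \bp_5\bp_4\pi_2\pi_5\bp_1\bp_2 & 2
\end{array}
\]

Observations.
\begin{itemize}
\item A layering is a compatible vector, with nonzero entries, for the root system $B_n$. The positions where it takes a given value carry a decreasing subsequence of $w$.
\item If $w\in S_n$, then $f_1,\ldots,f_n$ are positive, and negative indices play no part in $d(f)$.
\item If $f$ is a layering of $w$, then $wf$ is a layering of $w^{-1}$. Hence $\delta(w^{-1})=\delta(w)$.
\item Let $\beta(f)$ be the number of pairs $(j,a)$ with $a>f_j$ and $N_j^f(a)>0$. Counting roots of $B_n$ gives
\begin{equation}
\label{eq:beta}
\ell(f)=d(f)+\beta(f)+\#\{j>0\mid f_j<0\}.
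\end{equation}
By Lemma~\ref{lem:factor}, it follows that $\kappa(w)\geq0$.
\end{itemize}

\section{Peeling}
\label{sec:peel}

We now show that $d(f)$ is a lower bound for the depth of $m(f)$, up to a small correction outside type $A$. Every step into the radical comes from the last part of the following lemma.

\begin{lemma}
\label{lem:steps}
Let $W$ be any finite Coxeter group, and let $f\in V$.
\begin{enumerate}
\item If $s$ is a descent of $f$, then $m(f)=m(sf)\,\bp_s$.
\item If $\ip{\alpha_t}{f}=0$, then $m(f)\,\pi_t=m(f)$.
\item If both hypotheses hold, and $s,t$ are joined in the Dynkin diagram, then $m(f)\in m(sf)\,\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from $u_f=u_{sf}s$.

For the second, $t$ fixes $f$, so $u_ft=ru_f$ with $r\in W_J$. As $\ell(ru_f)=\ell(r)+\ell(u_f)$, we have $r\in J$, and both products are reduced. Hence $m(f)\bp_t=w_J^+\bp_r\bp_{u_f}=0$.

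For the third, $s\alpha_t=\alpha_t+c\,\alpha_s$ with $c>0$. So $\ip{\alpha_t}{sf}=c\ip{\alpha_s}{f}<0$, and the first part gives $m(sf)=m(sf)\bp_t$. Therefore
\[
m(f)=m(sf)\,\bp_t\bp_s\pi_t ,
\]
and $\bp_t\bp_s\pi_t\in\N$.
\end{proof}

\begin{lemma}[Peeling]
\label{lem:peel}
If $W=S_n$ and $f_1,\ldots,f_n$ are positive, then $m(f)\in\N^{d(f)}$. If $W=B_n$ or $D_n$ and the entries of $f$ are nonzero, then $m(f)\in\N^{d(f)-2n}$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n\leq2$ we have $d(f)=0$, so let $n\geq3$.

Write $f=(f',x)$, and let $W'$ be the parabolic subgroup of the same type acting on the first $n-1$ coordinates. Let $\lambda'=(a_1,\ldots,a_{n-1})$ be the dominant vector in $W'f'$, with stabilizer $W_{J'}$. In each type $|a_1|\leq a_2\leq\cdots\leq a_{n-1}$. Put $f^\circ=(\lambda',x)$.

Sorting $f'$ by descents and applying Lemma~\ref{lem:steps}(1) gives $m(f)=m(f^\circ)\bp_{u_{f'}}$. By Lemma~\ref{lem:steps}(2) we have $m(f^\circ)w_{J'}^+=m(f^\circ)$. Thus
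\[
m(f)=m(f^\circ)\,m(f').
\]
Also $d(f)=d(f')+e$, where $e=\sum_{a>x}(N_n^f(a)-1)^+$, and $N^f_n(a)$ is the multiplicity of $a$ among $\pm a_1,\ldots,\pm a_{n-1}$. It suffices to show that $m(f^\circ)$ lies in $\N^e$ in type $A$, and in $\N^{e-2}$ otherwise.

We apply a sequence of descents to $f^\circ$, and call a step \emph{good} if Lemma~\ref{lem:steps}(3) applies to it. The depth of $m(f^\circ)$ is at least the number of good steps.

First move $x$ to the left, past each $a_i>x$ with $i\geq2$. The step past $a_i$ is good whenever $a_{i-1}=a_i$. So a value $a>x$ occurring $p\geq1$ times in $\lambda'$ gives $p-1$ good steps. In type $A$ the total is $e$, and we are done.

In types $B$ and $D$, continue if $a_i<-x$ for some $i\geq2$. Then $x<-|a_1|$, and the current vector is $(a_1,x,a_2,\ldots)$. In type $B$ the descents $s_1,s_0,s_1$ take it to $(a_1,-x,a_2,\ldots)$. In type $D$ the descents $s_1,s_0$ take it to $(-a_1,-x,a_2,\ldots)$. Now move $-x$ to the right, past each $a_i<-x$ with $i\geq2$. The step past $a_i$ is good whenever $a_{i+1}=a_i$.

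Altogether, each value $a>x$ occurring $p\geq1$ times among $\pm a_2,\ldots,\pm a_{n-1}$ has given at least $p-1$ good steps. Omitting $\pm a_1$ lowers the sum defining $e$ by at most $2$.
\end{proof}

\begin{corollary}
\label{cor:lower}
For every $k\geq0$,
\[
\dim\N^k\ \geq\
\begin{cases}
\#\{w\in S_n\mid\delta(w)\geq k\} & \text{if } W=S_n,\\
\#\{w\in B_n\mid\delta(w)\geq k+4n\} & \text{if } W=B_n,\\
\tfrac12\,\#\{w\in B_n\mid\delta(w)\geq k+4n\} & \text{if } W=D_n.
\end{cases}
\]
\end{corollary}

\begin{proof}
Choose an optimal layering $f$ for each $w$. By Lemma~\ref{lem:factor}, layered products belonging to distinct group elements are linearly independent. The Peeling Lemma bounds their depths, which settles $S_n$ and $B_n$.

For $D_n$, let $\epsilon$ change the sign of the first coordinate. It permutes the positive roots of $D_n$, and $d(\epsilon f)=d(f)$. So one of $(w,f)$ and $(w\epsilon,\epsilon f)$ is a compatible pair for $D_n$, and its layered product has depth at least $\delta(w)-4n$. At most two elements $w$ give the same element of $D_n$.
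\end{proof}

\section{Counting}
\label{sec:count}

The loss $\kappa(w)$ can be of order $n^2$, but this is rare. We show that it is rare enough for the distribution of $\delta$ to follow that of $\ell$ all the way into both tails. Until Theorem~\ref{thm:main}, $W_n$ denotes either $S_n$ or $B_n$, and $\ell$ is the length in $B_n$.

\begin{lemma}
\label{lem:delete}
Let $w'\in W_{n-1}$ be obtained from $w\in W_n$ by deleting the entries in positions $\pm i$, where $i>0$, and standardizing. Then
\[
0\leq\delta(w)-\delta(w')\leq\ell(w)-\ell(w').
\]
\end{lemma}

\begin{proof}
An optimal layering $f$ of $w$ restricts to a layering of $w'$. This lowers $d(f)$ by at most the number of positive roots that involve coordinate $i$ and are negative on $f$. The same holds for $wf$ and coordinate $|w(i)|$. By the proof of Lemma~\ref{lem:factor}, all these roots correspond to distinct inversions of $w$ involving coordinate $i$. There are $\ell(w)-\ell(w')$ such inversions.

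Conversely, take a layering $f$ of $w'$, indexed by the remaining positions of $w$. If $a<i<b$ and $w(a)<w(i)<w(b)$, then $f_a<f_b$. So we can choose a nonzero $f_i$ above all such $f_a$ and below all such $f_b$. If $w(i)>0$, then every $b>i$ with $w(b)>w(i)$ has $f_b>0$, and we can take $f_i>0$. The conditions at $-i$ follow by symmetry, so this is a layering of $w$. Inserting an entry cannot lower $d(f)$ or $d(wf)$.
\end{proof}

For $1\leq j\leq n$, let $\nu_j(w)$ be the length of the longest increasing subsequence among the entries $w(i)$ with $-n\leq i<j$ and $w(i)>w(j)$. Let $\is(w)$ be the length of the longest increasing subsequence of $w(1),\ldots,w(n)$. Splitting a subsequence by the sign of the position shows that $\nu_j(w)$ and $\nu_j(w^{-1})$ are at most $2\is(w)$.

Let $U$ consist of the positions $i$ with $i+w(i)>0$, together with one position from each pair $\pm i$ with $i+w(i)=0$. For $i\in U$, let $h_i$ be the length of the longest increasing subsequence that ends at $i$ and uses only positions in $U$. Put $h_{-i}=-h_i$. We call $h$ a \emph{level vector} for $w$.

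If $i\in U$, $i<j$ and $w(i)<w(j)$, then $j\in U$ and $h_j>h_i$. With the symmetric statement, this shows that $h$ is a layering. Moreover $wh$ is a level vector for $w^{-1}$.

\begin{lemma}
\label{lem:levels}
For every integer $p\geq1$,
\begin{equation}
\label{eq:levels}
\kappa(w)\leq\beta(h)+\beta(wh)+\frac{\ell(w)}{p}+\frac{np}{2}+2n.
\end{equation}
Furthermore,
\begin{equation}
\label{eq:nu}
\kappa(w)\leq2\sum_{j=1}^n\bigl(\nu_j(w)+\nu_j(w^{-1})\bigr)+O(n^{3/2}).
\end{equation}
\end{lemma}

\begin{proof}
List the entries of each positive level in order of position. Choose a residue modulo $p$ at random, and cut each list after every entry whose place in the list has that residue. Cut the negative levels symmetrically. Perturb $h$ so that the pieces of each level receive distinct nearby values, increasing with position. The result is a layering $f$. Since pieces have at most $p$ entries, its stabilizer has $\ell(w_J)\leq np/2$. Lemma~\ref{lem:factor} and \eqref{eq:beta} give
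\[
\kappa(w)\leq\beta(f)+\beta(wf)+np/2+2n.
\]

Fix $j$ and a level $a>h_j$ with $N=N_j^h(a)>0$. These $N$ entries are consecutive in their list. Each gap is cut with probability $1/p$, so on average they meet at most $1+N/p$ pieces. Earlier entries in the level of $j$ itself contribute nothing to $\beta(f)$.

The same count applies to $wf$, except that the lists are now read backwards. So the $N$ earlier entries in the level of $j$ do contribute, and on average they meet $N/p$ pieces other than that of $j$. By Lemma~\ref{lem:factor} applied to $h$, the sum of all these numbers $N$ is at most $\ell(w)$. This proves \eqref{eq:levels}.

For \eqref{eq:nu}, take $p=\lceil\sqrt n\,\rceil$. It remains to show that at most $2\nu_j(w)$ levels $a>h_j$ occur in positions $i<j$, since the same argument then applies to $w^{-1}$.

Suppose $j\in U$. Such a level gives an increasing subsequence of length $a$ in $U$, to the left of $j$. Fewer than $h_j$ of its entries are below $w(j)$, so $a<h_j+\nu_j(w)$.

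Suppose $j\notin U$. Every $i\in U$ with $i<j$ has $w(i)\geq-i>-j\geq w(j)$. So every positive level occurring to the left of $j$ is at most $\nu_j(w)$, including the level $h_{-j}=-h_j$. Hence $-\nu_j(w)\leq h_j<a\leq\nu_j(w)$.
\end{proof}

The next lemma controls the lower tail.

\begin{lemma}
\label{lem:moment}
There is a constant $C_1$ such that, for all $n$ and all real $b\geq1$,
\[
\sum_{w\in W_n}e^{-\delta(w)/b}\ \leq\ e^{C_1n^{3/2}/b}\sum_{w\in W_n}e^{-\ell(w)/b}.
\]
\end{lemma}

\begin{proof}
We interpolate between the two sums. Put $z=e^{-1/b}$. For $0\leq\eta\leq1$, put
\[
F_\eta=(1-\eta)\,\delta+\eta\,\ell,\qquad Z_n(\eta)=\sum_{w\in W_n}z^{F_\eta(w)}.
\]
Let $\mathbb{P}_\eta$ be the probability measure on $W_n$ proportional to $z^{F_\eta}$. Differentiating gives
\[
\log Z_n(0)-\log Z_n(1)=\frac1b\int_0^1\E_\eta[\kappa]\,d\eta .
\]
The measure $\mathbb{P}_\eta$ is invariant under $w\mapsto w^{-1}$. So by \eqref{eq:nu} it suffices to prove that, for each $i$,
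\begin{equation}
\label{eq:goal}
\int_0^1\E_\eta[\nu_i]\,d\eta=O(\sqrt n).
\end{equation}
Fix $\eta>0$, and put $b_0=\min(b,n)$ and $\gamma=\eta/(4b)$.

\emph{Step 1: prescribing entries.} We claim that, for distinct positions $i_1,\ldots,i_r$ of the same sign and any values $j_1,\ldots,j_r$,
\begin{equation}
\label{eq:corr}
\mathbb{P}_\eta\bigl(w(i_a)=j_a\text{ for all }a\bigr)\leq\Bigl(\frac{5}{b_0}\Bigr)^{r}\prod_{a=1}^re^{-\gamma|i_a-j_a|}.
\end{equation}
By symmetry we may take the positions positive. Deleting these entries maps the event injectively into $W_{n-r}$, say by $w\mapsto w'$. Coordinate $i_a$ is involved in at least $|i_a-j_a|/2$ inversions, and an inversion involves at most two coordinates. By Lemma~\ref{lem:delete},
\[
F_\eta(w)-F_\eta(w')\geq\eta\bigl(\ell(w)-\ell(w')\bigr)\geq\frac\eta4\sum_a|i_a-j_a|.
\]
It remains to show that $Z_n/Z_{n-r}\geq(b_0/5)^r$.

Write $[m]=1+z+\cdots+z^{m-1}$. Appending the value $m-c$ to an element of $W_{m-1}$, where $0\leq c<m$, raises $\ell$ by $c$. By Lemma~\ref{lem:delete} it raises $F_\eta$ by at most $c$. Hence $Z_m\geq[m]Z_{m-1}$. For $m\leq n$ we have $[m]\geq\frac mn[n]$, and $[n]\geq(1-e^{-1})b_0$. Since $n!/(n-r)!\geq(n/e)^r$, we get $Z_n/Z_{n-r}\geq([n]/e)^r\geq(b_0/5)^r$.

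\emph{Step 2: increasing subsequences.} Fix a position $i>0$ and a value $j$. Put $x=\min(i,j)$, $y=\max(i,j)$ and
\[
\omega(i,j)=\min\bigl(2n,\ |i-j|+1+1/\gamma\bigr).
\]
For $i'<i$ and $j'>j$ we have $|i'-j'|\geq(x-i')^++(j'-y)^+$. The sum of $e^{-\gamma(x-i')^+}$ over positions $i'<i$ is at most $\omega=\omega(i,j)$. So is the sum of $e^{-\gamma(j'-y)^+}$ over values $j'>j$.

Consider increasing subsequences of length $r$ in positions $i'<i$ of one given sign, with values $j'>j$. Such a subsequence is determined by its set of positions and its set of values. By \eqref{eq:corr}, one exists with probability at most
\[
\Bigl(\frac5{b_0}\Bigr)^r\frac{\omega^{2r}}{r!^2}\leq\Bigl(\frac{5e^2\omega^2}{b_0r^2}\Bigr)^r .
\]
For $r=\lceil13\,\omega/\sqrt{b_0}+\sqrt n\,\rceil$ this is at most $4^{-\sqrt n}$. Take a union bound over the two signs and the $2n$ values $j$. As $\nu_i\leq2n$ always, we obtain
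\begin{equation}
\label{eq:step2}
\E_\eta[\nu_i]\leq\frac{26}{\sqrt{b_0}}\,\E_\eta\bigl[\omega(i,w(i))\bigr]+O(\sqrt n).
\end{equation}

\emph{Step 3: integration.} If $b\geq n$, then \eqref{eq:goal} follows from \eqref{eq:step2} and $\omega\leq2n$. Otherwise $b_0=b$, and \eqref{eq:corr} with $r=1$ gives
\[
\E_\eta|i-w(i)|\leq\frac{10}{b}\sum_{k\geq1}ke^{-\gamma k}\leq\frac{10}{b\gamma^2}=\frac{160\,b}{\eta^2}.
\]
Thus $\E_\eta[\omega(i,w(i))]\leq\min(2n,165\,b/\eta^2)$. The integral of this over $\eta$ is at most $2\sqrt{330\,nb}$, and \eqref{eq:goal} follows from \eqref{eq:step2}.
\end{proof}

\begin{proposition}
\label{prop:count}
There is a constant $C_2$ such that, for all $n$ and all $k\geq0$,
\[
\#\{w\in W_n\mid\delta(w)\geq k\}\ \geq\ \#\{w\in W_n\mid\ell(w)\geq k+C_2n^{3/2}\}.
\]
\end{proposition}

\begin{proof}
Put $\sigma=2n^{3/2}$ and $M(\theta)=\sum_we^{\theta\ell(w)}$. Let $\mathbb{Q}_\theta$ be the probability measure proportional to $e^{\theta\ell}$, and let $\mu_\theta$ be the mean of $\ell$ under it. By the product formula for the Poincar\'e polynomial, $\ell$ is distributed as a sum of $n$ independent variables with values in $[0,2n]$. Its variance is therefore at most $n^3$, and
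\begin{equation}
\label{eq:cheb}
\mathbb{Q}_\theta\bigl(|\ell-\mu_\theta|<\sigma\bigr)\geq3/4.
\end{equation}
We claim that there is a constant $C_3\geq1$ such that
\begin{equation}
\label{eq:claim}
\#\{\delta\geq\mu_\theta-C_3\sigma\}\geq\#\{\ell\geq\mu_\theta+2\sigma\}
\end{equation}
whenever $-1\leq\theta\leq-1/\sigma$ or $\theta\geq1/\sigma$. In both cases $e^{|\theta|\sigma}\geq2$.

Let $\theta$ be negative. By \eqref{eq:cheb},
\[
\#\{\ell<\mu_\theta+2\sigma\}\geq\tfrac34M(\theta)\,e^{|\theta|(\mu_\theta-\sigma)}\geq M(\theta)\,e^{|\theta|(\mu_\theta-2\sigma)}.
\]
Lemma~\ref{lem:moment} with $b=1/|\theta|$ gives $\#\{\delta<x\}\leq M(\theta)e^{|\theta|(x+C_1\sigma)}$ for every $x$. Take $x=\mu_\theta-(C_1+2)\sigma$ and pass to complements. This gives \eqref{eq:claim}.

Let $\theta$ be positive. Among the $r!$ rearrangements of the entries in $r$ given positive positions, the increasing one is the shortest, and so the least likely. For $r=\lceil6\sqrt n\,\rceil$ this gives
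\[
\mathbb{Q}_\theta(\is(w)\geq r)\leq\binom nr\frac1{r!}\leq\Bigl(\frac{e^2n}{r^2}\Bigr)^r\leq\frac14 .
\]
By \eqref{eq:nu} and \eqref{eq:cheb}, with probability at least $1/2$ we have both $\kappa=O(\sigma)$ and $|\ell-\mu_\theta|<\sigma$. So for a suitable $C_3$,
\[
\#\{\delta\geq\mu_\theta-C_3\sigma\}\geq\tfrac12M(\theta)\,e^{-\theta(\mu_\theta+\sigma)}\geq M(\theta)\,e^{-\theta(\mu_\theta+2\sigma)}.
\]
The last quantity is at least $\#\{\ell\geq\mu_\theta+2\sigma\}$, which proves the claim.

The mean $\mu_\theta$ increases continuously with $\theta$, and its derivative is at most $n^3$. We have $\mu_{-1}\leq n\leq\sigma$, and $\mu_\theta\to\ell(w_S)$ as $\theta\to\infty$. So the allowed values of $\mu_\theta$ cover $[\sigma,\ell(w_S))$, apart from one gap of length at most $\sigma$.

If $k+C_3\sigma<\ell(w_S)$, choose an allowed $\theta$ with $k+C_3\sigma\leq\mu_\theta\leq k+(C_3+1)\sigma$. Then \eqref{eq:claim} gives the proposition with $C_2=2(C_3+3)$. For larger $k$ the right side of the proposition is zero.
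\end{proof}

We can now prove the main result.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ with the following property. Let $W$ be a finite Coxeter group of rank $n$, let $\K$ be a field, and let $\N$ be the radical of $\K H_0(W)$. Then for every integer $k\geq0$,
\[
\#\{w\in W\mid\ell(w)\geq k+Cn^{3/2}\}\ \leq\ \dim\N^k\ \leq\ \#\{w\in W\mid\ell(w)\geq k\}.
\]
Moreover, $\K H_0(W)$ has an adapted basis $\{b_w\mid w\in W\}$ such that, for every $w$,
\[
\ell(w)-Cn^{3/2}\leq\dep(b_w)\leq\ell(w).
\]
\end{theorem}

\begin{proof}
The upper bound on $\dim\N^k$ is Lemma~\ref{lem:rad}. We first prove the lower bound for irreducible $W$.

In types $A$ and $B$ it follows from Corollary~\ref{cor:lower} and Proposition~\ref{prop:count}. The same holds in type $D$, because for $w\in D_n$ both $w$ and $w\epsilon$ are at least as long in $B_n$ as $w$ is in $D_n$. The finitely many exceptional groups are covered by enlarging $C$.

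Let $W$ be dihedral, with generators $s,t$. The element $c=1-w_S^+$ is a central idempotent. Both $\pi_s\pi_tc$ and $\pi_t\pi_sc$ vanish on every simple module, so they lie in $\N$. For $w\neq w_S$ with $\ell(w)\geq2$, the element $\pi_wc=\pi_w-w_S^+$ is a product of $\ell(w)-1$ such factors. For $k\geq1$ this gives
\[
\dim\N^k\geq\#\{w\neq w_S\mid\ell(w)\geq k+1\}\geq\#\{w\mid\ell(w)\geq k+2\}.
\]

For irreducible $W$, now list any adapted basis in order of depth, list $W$ in order of length, and match the two lists. After enlarging $C$ to allow for rounding, this gives the basis $b_w$.

For reducible $W$, the algebra is the tensor product of the algebras of the components. By Lemma~\ref{lem:rad} its radical is generated by theirs. So a tensor product of adapted bases is adapted, and depths add. Lengths also add, and $\sum n_i^{3/2}\leq(\sum n_i)^{3/2}$. This gives the basis $b_w$ in general, and the basis gives the bounds on $\dim\N^k$.
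\end{proof}

\section{Size of the Error Term}
\label{sec:err}

The sum of the depths of an adapted basis is $\sum_{k\geq1}\dim\N^k$. So the mean of $\ell(w)-\dep(b_w)$ is
\[
\Delta(W)=\frac1{|W|}\Bigl(\sum_{w\in W}\ell(w)-\sum_{k\geq1}\dim\N^k\Bigr).
\]
Theorem~\ref{thm:main} gives $0\leq\Delta(W)\leq Cn^{3/2}$. For a lower bound we deform the algebra.

Let $\mathcal{O}=\mathbb{C}[[v]]$ and $q=v^2$. Let $\mathcal{H}$ be the Iwahori--Hecke algebra over $\mathbb{C}((v))$, with basis $T_w$ and $T_s^2=(q-1)T_s+q$. We use the following facts from \cite[Chapters 7--10]{gp}.
\begin{itemize}
\item The algebra $\mathcal{H}$ is split semisimple.
\item The coefficient of $T_1$ is a trace $\tau$, and $\tau(T_xT_y)$ equals $q^{\ell(x)}$ if $xy=1$ and $0$ otherwise.
\item We have $\tau=\sum_\chi\chi/c_\chi$, summed over the irreducible characters. Define $a_\chi$ by letting $-2a_\chi$ be the $v$-adic valuation of the Schur element $c_\chi$. This is Lusztig's $a$-invariant.
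\item For $S_n$ and a partition $\lambda$ of $n$, we have $a_\lambda=\sum_i(i-1)\lambda_i$.
\end{itemize}

\begin{proposition}
\label{prop:det}
Over any field, $\Delta(W)\geq\frac1{|W|}\sum_\chi\chi(1)^2a_\chi$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rad}, $\N^k$ is spanned by a set of integer combinations of the $\pi_w$ that does not depend on the field. Its dimension is therefore largest in characteristic zero, and we may take $\K=\mathbb{C}$.

Let $\Lambda$ be the $\mathcal{O}$-span of the $T_w$. Then $\Lambda/v\Lambda\cong A$, by $T_s\mapsto-\pi_s$. Let $L$ be the $\mathcal{O}$-span of the elements $\tilde T_w=v^{-\ell(w)}T_w$. We have
\[
T_s\tilde T_w=\begin{cases}v\tilde T_{sw}&\text{if }sw>w,\\ v\tilde T_{sw}+(q-1)\tilde T_w&\text{if }sw<w.\end{cases}
\]
So $\Lambda$ preserves $L$, and acts diagonally on $L/vL$. Hence the preimage $\tilde\N$ of $\N$ in $\Lambda$ maps $L$ into $vL$.

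Lift an adapted basis of $A$, with depths $d_i$, to elements $x_i\in\tilde\N^{d_i}$. These form an $\mathcal{O}$-basis of $\Lambda$. Let $\Tr$ be the trace of the regular representation of $\mathcal{H}$. Computing it on $L$ shows that $\Tr(x_ix_j)\in v^{d_i+d_j}\mathcal{O}$. So the discriminant of the form $\Tr(xy)$ on $\Lambda$ has valuation at least $2\sum_id_i$.

On the other hand, $\Tr(x)=\tau(\zeta x)$, where $\zeta$ is the central element acting on $\chi$ by $\chi(1)c_\chi$. The discriminant is therefore, up to a unit,
\[
\prod_wq^{\ell(w)}\prod_\chi\bigl(\chi(1)c_\chi\bigr)^{\chi(1)^2}.
\]
This has valuation $2\sum_w\ell(w)-2\sum_\chi\chi(1)^2a_\chi$.
\end{proof}

For $S_3$ the proposition says $\sum_{k\geq1}\dim\N^k\leq9-7=2$, and equality holds.

\begin{lemma}
\label{lem:parabolic}
For $J\subset S$ we have $\Delta(W)\geq\Delta(W_J)$.
\end{lemma}

\begin{proof}
Let $\N_J$ be the radical of $\K H_0(W_J)$. Put $G^k=\bigoplus_u\pi_u\N_J^{k-\ell(u)}$, where $u$ runs over the shortest representatives of the cosets $uW_J$. The product $\pi_s\pi_u$ is either $\pi_u$, or $\pi_u\pi_r$ with $r\in J$, or $\pi_{su}$ with $su$ a longer representative. So the $G^k$ are left ideals, and the generators commute on $G^k/G^{k+1}$. Hence $\N^k\subset G^k$. Now sum the dimensions over $k\geq1$.
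\end{proof}

\begin{theorem}
\label{thm:sharp}
Over any field, as $n\to\infty$,
\[
\frac{128}{27\pi^2}-o(1)\ \leq\ \frac{\Delta(S_n)}{n^{3/2}}\ \leq\ \frac89+\frac1{\sqrt2}+o(1).
\]
The lower bound also holds for $B_n$ and $D_n$. Thus the error term in Theorem~\ref{thm:main} has the best possible order in each classical type.
\end{theorem}

\begin{proof}
We use two results of Logan--Shepp and Vershik--Kerov \cite{ls,vk}. First, a Plancherel random diagram with $n$ cells, shrunk by $\sqrt n$, converges in probability to the region of points $x,y\geq0$ with $|x-y|\leq2$ and $x+y\leq\Omega(x-y)$. Here
\[
\Omega(u)=\frac2\pi\Bigl(u\arcsin\frac u2+\sqrt{4-u^2}\Bigr).
\]
Second, the mean $L_n$ of $\is(w)$ over $S_n$ is asymptotic to $2\sqrt n$.

By Proposition~\ref{prop:det}, $\Delta(S_n)$ is at least the Plancherel mean of $a_\lambda$. Up to $O(n^{-1/2})$, the ratio $a_\lambda/n^{3/2}$ is the integral of $y$ over the shrunken diagram. By Fatou's lemma, the lower limit of $\Delta(S_n)/n^{3/2}$ is at least the integral of $y$ over the limiting region. The substitution $u=2\sin\phi$ evaluates this as
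\[
\frac18\int_{-2}^2\bigl(\Omega(u)^2-u^2\bigr)\,du=\frac{128}{27\pi^2}.
\]
Lemma~\ref{lem:parabolic} carries the bound to $B_n$ and $D_n$.

By Corollary~\ref{cor:lower}, $\Delta(S_n)$ is at most the mean of $\kappa$. For $w\in S_n$ the level vector satisfies
\[
\beta(h)=\sum_{j=1}^n\bigl(\is(w(1),\ldots,w(j))-h_j\bigr).
\]
Here $h_j-1$ is the length of the longest increasing subsequence among the earlier entries smaller than $w(j)$. The number of those entries is uniform on $\{0,\ldots,j-1\}$, and their relative order is uniform. So the $j$th term has mean
\[
L_j-1-\frac1j\sum_{i<j}L_i\sim\frac23\sqrt j .
\]
Hence $\beta(h)$ and $\beta(wh)$ each have mean asymptotic to $\frac49n^{3/2}$. Now apply \eqref{eq:levels} with $p=\lceil\sqrt{n/2}\,\rceil$.
\end{proof}

The question of \cite{dhst} also keeps track of the simple modules. Let $\{e_J\mid J\subset S\}$ be a complete set of primitive orthogonal idempotents, such as those of \cite{denton} in type $A$. We label them so that $e_J$ belongs to the simple module on which $\pi_s$ acts by $1$ exactly when $s\in J$. Write $D_L(w)$ and $D_R(w)$ for the descent sets of $w$.

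\begin{corollary}
\label{cor:cartan}
There is an integer statistic $\rho$ on $W$ such that, for all $J,K\subset S$ and all $k$,
\[
\dim e_J(\N^k/\N^{k+1})e_K=\#\{w\mid D_L(w)=J,\ D_R(w)=K,\ \rho(w)=k\}.
\]
It can be chosen with $0\leq\rho\leq\ell$, and the mean of $\ell-\rho$ is then $\Delta(W)=O(n^{3/2})$.
\end{corollary}

\begin{proof}
Consider the bimodules
\[
X_{jk}=(A_{\geq j}\cap\N^k)\big/\bigl(A_{\geq j+1}\cap\N^k+A_{\geq j}\cap\N^{k+1}\bigr).
\]
For fixed $k$ they are the factors of a filtration of $\N^k/\N^{k+1}$, and for fixed $j$ of $A_{\geq j}/A_{\geq j+1}$. They vanish for $k>j$, by Lemma~\ref{lem:rad}. The dimension of $e_J(A_{\geq j}/A_{\geq j+1})e_K$ is the number of $w$ of length $j$ with descent sets $J$ and $K$. Give $\dim e_JX_{jk}e_K$ of these elements the value $\rho(w)=k$.
\end{proof}

\begin{corollary}
\label{cor:tails}
Let $W=S_n$, and let $\Phi$ be the standard normal distribution function.
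\begin{enumerate}
\item If $k=\lfloor n^2/4+yn^{3/2}\rfloor$ with $y$ fixed, then
\[
1-\Phi(6(y+C))-o(1)\leq\frac{\dim\N^k}{n!}\leq1-\Phi(6y)+o(1).
\]
\item If $k=\lfloor xn^2\rfloor$ with $x$ fixed, then $n!\,e^{-nI(x)+o(n)}$ is the dimension of $A/\N^k$ for $0<x<\frac14$, and of $\N^k$ for $\frac14<x<\frac12$. Here
\[
I(x)=\sup_{\theta\in\mathbb{R}}\Bigl(\theta x-\int_0^1\log\frac{e^{\theta u}-1}{\theta u}\,du\Bigr).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The length of a uniform permutation is a sum of independent variables, uniform on $\{0,\ldots,j-1\}$ for $1\leq j\leq n$. It is asymptotically normal, with mean $n(n-1)/4$ and variance asymptotic to $n^3/36$. Also $\frac1n\log\E\,e^{\theta\ell/n}$ tends to the integral above. By the G\"artner--Ellis theorem \cite{dz}, $\ell/n^2$ has large deviations with rate function $I$, which is continuous on $(0,\frac12)$. Both statements now follow from Theorem~\ref{thm:main}.
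\end{proof}

\section{Further Directions}
\label{sec:quest}

\subsection{An Exact Statistic}

The statistic $\delta$ is explicit, but gives only a lower bound for the dimensions $\dim\N^k$. The statistic $\rho$ is exact, but comes from linear algebra. A combinatorial rule for $\rho$ remains to be found. We also do not know whether the layers depend on the characteristic of $\K$.

\subsection{The Second Term}

Does $\Delta(S_n)/n^{3/2}$ converge, and if so, is its limit the Plancherel constant $128/(27\pi^2)$? Corollary~\ref{cor:tails} places the distribution of the layers between two translates of a Gaussian. It does not show that the limit exists, or that it is Gaussian.

\subsection{Individual Projective Modules}

Theorem~\ref{thm:main} is uniform over the layers of the whole algebra, while Corollary~\ref{cor:cartan} controls the separate spaces $e_JAe_K$ only on average. A uniform version for each of them would need the estimates of Section~\ref{sec:count} with the descent sets held fixed.

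\end{document}
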